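\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the energy cascade for the Klein-Gordon lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Pasquali's energy cascade theorem for the periodic Klein-Gordon lattice with one long wave initially excited. For a polynomially long time the sites move like uncoupled anharmonic oscillators. Their frequencies depend on their amplitudes, so they dephase, and a fixed fraction of the energy reaches higher modes. The argument works in every dimension and uses neither the NLS equation nor an infinite-dimensional normal form. It also determines exactly which frequency cut-offs allow the cascade inequality to hold uniformly in the size of the lattice; on this point the original statement needs a correction.
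\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a Klein-Gordon (KG) lattice with $(2N+1)^d$ sites whose energy is initially stored in one standing wave, of wave number $h\sim1/N$. We prove that a definite part of this energy passes to much shorter waves.

Problems of this kind go back to Fermi, Pasta and Ulam \cite{FPU}. When nonlinearity and dispersion are of the same size, the energy stays in the lowest modes for a long time; see \cite{BP} for the FPU chain and \cite{BCP,GP} for KG lattices. Pasquali \cite{Pa} considered a potential of degree $2\ell+2$ and a specific energy of order $h^{2\alpha}$ with $\alpha<1/\ell$, so that the nonlinearity dominates. His main result, Theorem 6.1 of \cite{Pa}, asserts for $d\le3$ that a high Sobolev norm, restricted to the specific wave vectors $|\kappa|\le h^\delta$, grows by a power of $1/h$. The argument there derives a small-dispersion NLS equation from an abstract Galerkin averaging theorem, invokes Kuksin's theorem \cite{Ku} on the growth of its Sobolev norms, and returns to the lattice through aliasing and energy estimates. We know of no other proof.

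Our strategy is to compare the lattice directly with an explicit function. The initial profile is $\phi(y)=\prod_i\sin(\pi y_i)$, where $y=hj$. Without the coupling, the normalized complex amplitude at the point $y$ would be close to
\begin{equation}\label{profile}
u(y)=\phi(y)\,e^{\ii\gamma R\,\phi(y)^{2\ell}},\qquad \gamma:=2^{-2\ell-1}\binom{2\ell+1}{\ell},
\end{equation}
up to a phase independent of $y$; here $R\sim h^{2\ell\alpha}t$ is the slow time. This function oscillates at wave numbers of order $R$, which is the cascade. We have to show that the coupling is still negligible when $R$ is a power of $1/h$, although Gronwall's lemma loses a factor $e^{CR}$. To this end we switch off the coupling above the wave number $M=R^2\log R$. What remains of it is a small bounded operator, and an estimate for a single forced oscillator keeps the solution close to \eqref{profile} in a complex strip of width of order $1/R$. The discarded part of the coupling is then of size about $e^{-cM/R}=e^{-cR\log R}$, which beats $e^{CR}$.

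The individual ideas are known. Growth of derivatives through the dispersionless equation is the mechanism behind \cite{Ku,HK} and behind the small dispersion analysis of Christ, Colliander and Tao \cite{CCT}, where the analogue of \eqref{profile} is justified for logarithmic times. Beating Gronwall's lemma by an analytic approximate solution with exponentially small residual is the method of G\'erard \cite{Ge} for the semiclassical NLS; see also Thomann \cite{Th}. They construct that solution by a WKB expansion. We use a frequency cut-off instead, as is done in exponential averaging \cite{MS}. The shrinking strips are those of the abstract Cauchy-Kowalevski theorem \cite{Ni}. Our contribution is to combine these ideas on the lattice; no result of these papers, or of \cite{Pa}, is used in the proofs.

We add three comments on the statement.
\begin{enumerate}
\item[i.] We obtain more than the growth of a norm: a fraction of the energy independent of $h$ is transferred (Theorem \ref{ShellThm}). All Sobolev indices $m\ge1$ are therefore treated at once.
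\item[ii.] Theorem \ref{MainThm} has the growth exponent and the time bound of \cite{Pa}, for wider ranges of $d$, $m$, $\alpha$ and of the parameter $\lambda$ which measures the growth.
\item[iii.] In \cite{Pa} the cut-off exponent $\delta$ may be arbitrarily close to $1$. If the constant in the cascade inequality is independent of $h$, this contradicts conservation of energy as soon as $\delta$ exceeds an explicit $\delta_*<1$. We prove the inequality for every $\delta\le\delta_*$, and its optimal substitute for every $\delta>\delta_*$; see Remark \ref{DeltaRem}.
\end{enumerate}

Section \ref{SetSec} describes the model. Section \ref{AvSec} deals with one forced oscillator and Section \ref{SpecSec} with the spectrum of \eqref{profile}. The comparison with the lattice is made in Section \ref{ApprSec}, and the theorems are stated and proved in Section \ref{MainSec}.

\smallskip
\emph{Notation.} The letters $c,C$ stand for positive constants which may change from line to line. They may depend on $d,\ell,\beta,C_0$ and on the fixed exponents, but never on $h$, on $R$ or on the particular datum. We write $a\asymp b$ for $cb\le a\le Cb$. Limits are taken as $h\to0$ and are uniform in the datum.

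\section{Setting and informal statement of the result}\label{SetSec}

Fix integers $d,\ell\ge1$ and real numbers $\beta,C_0>0$, $0<\alpha<1/\ell$. Let $\Z^d_N=\{-N,\dots,N\}^d$ with periodic boundary conditions, and put
\[
h:=\frac{2}{2N+1},\qquad N_d:=(2N+1)^d=(2/h)^d,\qquad n:=2\ell+1 .
\]
The KG lattice is the system
\begin{equation}\label{KG}
\ddot Q_j+Q_j+\beta Q_j^{n}=(\Delta_1Q)_j:=\sum_{i=1}^d(Q_{j+e_i}-2Q_j+Q_{j-e_i}),\qquad j\in\Z^d_N,
\end{equation}
for real $Q_j$, with momenta $P_j=\dot Q_j$. We write $\|f\|_2^2=\sum_j|f_j|^2$ and use the unitary Fourier transform $\hat f_k=N_d^{-1/2}\sum_jf_je^{-\ii\pi h\,j\cdot k}$, $k\in\Z^d_N$. It turns $1-\Delta_1$ into multiplication by $\omega_k^2:=1+4\sum_i\sin^2(\pi hk_i/2)$. Since $|hk_i|\le1$,
\begin{equation}\label{omega}
4h^2|k|^2\le\omega_k^2-1\le\pi^2h^2|k|^2 .
\end{equation}
The specific energy of the mode with specific wave vector $\kappa=hk$ is
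\[
\cE_\kappa:=\frac{h^d}{2}\big(|\hat P_k|^2+\omega_k^2|\hat Q_k|^2\big).
\]

As in \cite{Pa}, we consider solutions which are odd in each coordinate $j_i$. For these $\cE_\kappa$ does not depend on the signs of the components of $\kappa$. The hypothesis that only the mode $\kappa_0=h(1,\dots,1)$ is excited thus means
\begin{equation}\label{datum}
\cE_\kappa(0)=C_0h^{2\alpha}\quad\text{for }\kappa\in\{\pm h\}^d,\qquad \cE_\kappa(0)=0\quad\text{otherwise}.
\end{equation}
By oddness, such a datum is $(Q_j,P_j)(0)=(a,b)\,\phi(hj)$, where $\phi(y)=\prod_{i=1}^d\sin(\pi y_i)$ and the real numbers $a,b$ satisfy $b^2+\omega_{(1,\dots,1)}^2a^2=2^{d+1}C_0h^{2\alpha}$. Write $a-\ii b=Ae^{\ii\vartheta}$ with $A>0$, and set
\[
q_j:=Q_j/A,\qquad \mu:=\beta A^{2\ell},\qquad\text{so that}\qquad A\asymp h^\alpha,\qquad\mu\asymp h^{2\ell\alpha}.
\]
The problem becomes
\begin{equation}\label{resc}
\ddot q_j+q_j+\mu q_j^n=(\Delta_1q)_j,\qquad (q_j\mp\ii\dot q_j)(0)=e^{\pm\ii\vartheta}\phi(hj).
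\end{equation}
The energy $\sum_\kappa\cE_\kappa+\frac{\beta h^d}{n+1}\sum_jQ_j^{n+1}$ is conserved. Its second term is nonnegative, and is $O(A^{n+1})$ at $t=0$. Hence the solution is global and
\begin{equation}\label{total}
\sum_\kappa\cE_\kappa(t)\le Ch^{2\alpha}\qquad\text{for all }t.
\end{equation}

\begin{theorem}[informal statement]
Suppose that
\begin{equation}\label{theta}
0<\theta<\min\Big(2\ell\alpha,\ \frac{1-\ell\alpha}{2}\Big).
\end{equation}
At a time of order $h^{-2\ell\alpha-\theta}$, a fixed fraction of the energy lies in the modes with $|k|\asymp h^{-\theta}$.
\end{theorem}

The precise version is Theorem \ref{ShellThm}.

\section{Averaging for one oscillator}\label{AvSec}

Consider a complex-valued solution of
\begin{equation}\label{osc}
\ddot v+v+\mu v^n=f,\qquad 0<\mu\le1,
\end{equation}
with a continuous force $f$. In the variables $\xi=v-\ii\dot v$, $\eta=v+\ii\dot v$ the equation reads
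\begin{equation}\label{xieta}
\dot\xi=\ii(\xi+\mu v^n-f),\qquad\dot\eta=-\ii(\eta+\mu v^n-f),\qquad v=\frac{\xi+\eta}{2}.
\end{equation}

\begin{lemma}\label{OscLemma}
Let $\Omega:=1+\gamma\mu\,(\xi(0)\eta(0))^\ell$, with $\gamma$ as in \eqref{profile}. If $|\xi|,|\eta|\le7$ on $[0,t]$ and $t\,|\im\Omega|\le1$, then
\[
|\xi(t)-e^{\ii\Omega t}\xi(0)|+|\eta(t)-e^{-\ii\Omega t}\eta(0)|\le C\Big(\mu+\mu^2t+\int_0^t\big(1+\mu(t-s)\big)|f(s)|\,\di s\Big),
\]
where $C$ depends only on $\ell$.
\end{lemma}

\begin{proof}
Expand $v^n=\sum_{r=0}^ng_r$, with $g_r=2^{-n}\binom nr\xi^{n-r}\eta^r$. By \eqref{xieta},
\[
\dot g_r-\ii g_r=2\ii(\ell-r)g_r+O(\mu+|f|).
\]
Therefore $z:=\xi-\mu\sum_{r\ne\ell}\frac{g_r}{2(\ell-r)}$ satisfies $z=\xi+O(\mu)$ and
\[
\dot z-\ii z=\ii\mu g_\ell+O(\mu^2+|f|),\qquad g_\ell=\gamma(\xi\eta)^\ell\xi .
\]
Since $\xi\eta=v^2+\dot v^2$, we have $\frac{\di}{\di s}\big(\xi\eta+\frac{2\mu}{n+1}v^{n+1}\big)=2\dot vf$, whence $(\xi\eta)(s)=(\xi\eta)(0)+O\big(\mu+\int_0^s|f|\big)$. It follows that
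\[
\dot z(s)=\ii\Omega z(s)+O\Big(\mu^2+|f(s)|+\mu\int_0^s|f|\Big).
\]
As $|e^{\ii\Omega s}|\le e$ on $[0,t]$, Duhamel's formula gives the bound for $\xi$. The bound for $\eta$ is the same statement for the solution $\bar v$ with force $\bar f$.
\end{proof}

\section{Spectrum of the uncoupled lattice}\label{SpecSec}

We locate the Fourier mass of \eqref{profile} by comparing its second and fourth moments.

\begin{lemma}\label{SpecLemma}
Let $u_j=u(hj)$, with $u$ as in \eqref{profile}. There are $\Lambda\ge1$ and $c>0$, depending only on $d$ and $\ell$, such that if $R\ge1$ and $hR\le c$, then
\[
\sum_{R/\Lambda\le|k|\le\Lambda R}|\hat u_k|^2\ge cN_d .
\]
\end{lemma}

\begin{proof}
Put $p_k=|\hat u_k|^2/N_d$. Since $|u|\le1$, we have $\sum p_k\le1$. The second derivatives of $u$ are $O(R^2)$, so $|(\Delta_1u)_j|\le Ch^2R^2$, and \eqref{omega} gives $\sum|k|^4p_k\le C_1R^4$.

On the cube $[\frac16,\frac13]^d$ we have $|\partial_1u|\ge2\ell\gamma R\,\phi^{2\ell}|\partial_1\phi|\ge cR$. If $hR$ is small, this cube contains at least $cN_d$ points $hj$, and at each of them $|u_{j+e_1}-u_j|\ge chR-Ch^2R^2\ge chR/2$. Since $\sum_k(\omega_k^2-1)|\hat u_k|^2\ge\sum_j|u_{j+e_1}-u_j|^2$, \eqref{omega} gives $\sum|k|^2p_k\ge c_1R^2$.

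The modes with $|k|<R/\Lambda$ contribute at most $R^2/\Lambda^2$ to the last sum, and those with $|k|>\Lambda R$ at most $C_1R^2/\Lambda^2$. Choose $\Lambda\ge1$ with $(1+C_1)/\Lambda^2\le c_1/2$. The remaining modes contribute at least $c_1R^2/2$, so the sum of their $p_k$ is at least $c_1/(2\Lambda^2)$.
\end{proof}

\section{Approximation results}\label{ApprSec}

For $0<\sigma\le1$, let $X_\sigma$ be the Banach algebra of bounded holomorphic functions on $\{y\in\C^d:|\im y|<\sigma\}$ which are $2$-periodic in each variable, with the supremum norm $|\cdot|_\sigma$. The lattice Laplacian corresponds to
\[
\Delta_hv(y):=\sum_{i=1}^d\big(v(y+he_i)-2v(y)+v(y-he_i)\big).
\]
Fix a Schwartz function $G$ whose transform $\chi(k)=\int_{\R^d}G(x)e^{-\ii\pi k\cdot x}\di x$ takes values in $[0,1]$ and equals $1$ for $|k|\le1$. For $M\ge1$ define
\[
Sv(y):=\int_{\R^d}M^dG(Mx)\,v(y-x)\,\di x .
\]
This operator multiplies $e^{\ii\pi k\cdot y}$ by $\chi(k/M)$. Both $S$ and $\Delta_h$ involve only real translations, so they are bounded on $X_\sigma$ uniformly in $\sigma$, $h$ and $M$.

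\begin{lemma}
For $v\in X_\sigma$ and $0\le r<\sigma$, with $C$ depending only on $d$ and $G$,
\begin{align}
|\Delta_hSv|_{\sigma-r}&\le\frac{Ch^2M^2}{(1+Mr)^2}\,|v|_\sigma,\label{low}\\
\sup_{\R^d}|\Delta_h(v-Sv)|&\le C\sigma^{-d}e^{-\sigma M}|v|_\sigma .\label{high}
\end{align}
\end{lemma}

\begin{proof}
By Taylor's formula, $|\Delta_hSv|_{\sigma-r}\le h^2\sum_i|\partial_i^2Sv|_{\sigma-r}$. Placing the derivatives on the kernel bounds each summand by $CM^2|v|_\sigma$. If $r>0$, placing them on $v$ and using Cauchy's estimate bounds it by $Cr^{-2}|v|_\sigma$. These two bounds give \eqref{low}.

The coefficient of $e^{\ii\pi k\cdot y}$ in $v$ has modulus at most $e^{-\pi\sigma|k|}|v|_\sigma$. On $\R^d$ we thus have $|v-Sv|\le|v|_\sigma\sum_{|k|>M}e^{-\pi\sigma|k|}\le|v|_\sigma\,e^{-\sigma M}\sum_{k\in\Z^d}e^{-2\sigma|k|}$, and \eqref{high} follows.
\end{proof}

\begin{proposition}\label{ApprProp}
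Assume \eqref{theta}, and let $R\asymp h^{-\theta}$ and $T=R/\mu$. Then the solution of \eqref{resc} satisfies
\[
\max_j\big|q_j(T)-\ii\dot q_j(T)-e^{\ii(\vartheta+T)}u(hj)\big|\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Throughout the proof $h$ is small. Set
\[
\Omega(y):=1+\gamma\mu\,\phi(y)^{2\ell},\qquad M:=R^2\log R,\qquad\sigma(t):=\rho\,\frac{2R-\mu t}{R^2},
\]
so that $\sigma$ decreases from $2\rho/R$ to $\rho/R$ on $[0,T]$. On $\R^d$ the function $\phi$ is real and bounded by $1$, and the gradients of $\phi$ and $\phi^{2\ell}$ are bounded for $|\im y|\le1$. We can therefore fix $\rho=\rho(d,\ell)>0$ so small that
\begin{equation}\label{strip}
|\phi(y)|\le2,\qquad T\,|\im\Omega(y)|=\gamma R\,|\im\phi(y)^{2\ell}|\le1\qquad\text{for }|\im y|<\sigma(0).
\end{equation}

\emph{Step 1: the truncated coupling.} Consider, with $\xi=v-\ii\dot v$ and $\eta=v+\ii\dot v$,
\begin{equation}\label{trunc}
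\ddot v+v+\mu v^n=\Delta_hSv,\qquad\xi(0)=e^{\ii\vartheta}\phi,\qquad\eta(0)=e^{-\ii\vartheta}\phi .
\end{equation}
In the form \eqref{xieta}, this is an ordinary differential equation in $X_\sigma\times X_\sigma$, whose vector field is bounded and Lipschitz on balls, uniformly in $\sigma$. So there is $t_0>0$, independent of $\sigma$, such that data with $|\xi|_\sigma,|\eta|_\sigma\le6$ give a solution with $|\xi|_\sigma,|\eta|_\sigma\le7$ for a time $t_0$.

Suppose that the solution has been constructed up to a time $t\le T$, with
\begin{equation}\label{boot}
|\xi(s)|_{\sigma(s)},\ |\eta(s)|_{\sigma(s)}\le7\qquad\text{for }0\le s\le t .
\end{equation}
This is the case for $t=0$. For $s\le t$, the number $r=\sigma(s)-\sigma(t)$ satisfies $Mr=\rho\mu(t-s)\log R\ge\mu(t-s)$. Hence \eqref{low} gives
\[
|\Delta_hSv(s)|_{\sigma(t)}\le\frac{Ch^2M^2}{(1+\mu(t-s))^2}.
\]
By \eqref{strip} and \eqref{boot}, Lemma \ref{OscLemma} applies at each point $y$ with $|\im y|<\sigma(t)$, with $f(s)=\Delta_hSv(s,y)$. Since $\mu t\le R$, it yields
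\begin{equation}\label{close}
|\xi(t)-e^{\ii(\vartheta+\Omega t)}\phi|_{\sigma(t)}+|\eta(t)-e^{-\ii(\vartheta+\Omega t)}\phi|_{\sigma(t)}\le C\Big(\mu R+\frac{h^2M^2}{\mu}\log(1+R)\Big).
\end{equation}
The right-hand side is $O\big(h^{2\ell\alpha-\theta}+h^{2-2\ell\alpha-4\theta}|\log h|^3\big)$, which tends to $0$ by \eqref{theta} and does not depend on $t$. By \eqref{strip} we conclude that $|\xi(t)|_{\sigma(t)},|\eta(t)|_{\sigma(t)}\le2e+o(1)\le6$. We may thus continue the solution in $X_{\sigma(t)}$ for a time $t_0$. As $\sigma$ decreases, \eqref{boot} then holds up to $\min(t+t_0,T)$. After finitely many steps, \eqref{boot} and \eqref{close} hold with $t=T$.

\emph{Step 2: removing the truncation.} The sequence $w_j(t):=q_j(t)-v(t,hj)$ is periodic on the lattice, has zero initial data, and solves
\[
\ddot w+(1-\Delta_1)w=F,\qquad F_j=-\mu\big(q_j^n-v(hj)^n\big)+\Delta_h(v-Sv)(hj).
\]
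Let $W=\|w\|_2+\|\dot w\|_2$. Since $\hat w_k(t)=\int_0^t\omega_k^{-1}\sin(\omega_k(t-s))\hat F_k(s)\,\di s$ and $\omega_k\ge1$, we have $W(t)\le2\int_0^t\|F(s)\|_2\,\di s$. As long as $t\le T$ and $W\le1$, we have $|v(hj)|\le7$ and $|q_j|\le8$. Then \eqref{high}, with $\sigma=\rho/R$, gives
\[
\|F\|_2\le C\mu W+CN_d^{1/2}R^de^{-\rho R\log R},
\]
and by Gronwall's lemma
\[
W(t)\le C\,T N_d^{1/2}R^d\,e^{CR-\rho R\log R}.
\]
This tends to $0$, because $T$ and $N_d$ are bounded by powers of $R$. By continuity $W$ never reaches $1$ on $[0,T]$, and $W(T)\to0$. Together with \eqref{close} at $t=T$ and the identity $e^{\ii\Omega T}\phi=e^{\ii T}u$, this proves the proposition.
\end{proof}

\section{Statement and proof of the main results}\label{MainSec}

\begin{theorem}\label{ShellThm}
Let $d,\ell\ge1$, $\beta,C_0>0$, $0<\alpha<1/\ell$, and let $\theta$ satisfy \eqref{theta}. There are $h_0,c>0$ such that, for $h<h_0$, every odd solution of \eqref{KG} with datum \eqref{datum} satisfies
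\[
\sum_{c\,h^{1-\theta}\le|\kappa|\le h^{1-\theta}}\cE_\kappa(T)\ge c\,h^{2\alpha}
\]
at some time $T\asymp h^{-2\ell\alpha-\theta}$.
\end{theorem}

\begin{proof}
Take $\Lambda$ from Lemma \ref{SpecLemma}, and put $R=h^{-\theta}/\Lambda$, $T=R/\mu$ and $\psi=q(T)-\ii\dot q(T)$. Then $R\to\infty$ and $hR\to0$. By Proposition \ref{ApprProp} and Parseval's identity, $\|\hat\psi-e^{\ii(\vartheta+T)}\hat u\|_2=o(N_d^{1/2})$. Lemma \ref{SpecLemma} and the triangle inequality now give
\[
\sum_{\Lambda^{-2}h^{-\theta}\le|k|\le h^{-\theta}}|\hat\psi_k|^2\ge cN_d .
\]
Finally, $\cE_{hk}(T)\ge\frac14h^d|\hat Q_k(T)-\ii\hat P_k(T)|^2=\frac14h^dA^2|\hat\psi_k|^2$, and $h^dN_dA^2\asymp h^{2\alpha}$.
\end{proof}

We can now deduce the cascade in the form considered in \cite{Pa}.

\begin{theorem}\label{MainThm}
Let $d,\ell\ge1$, $\beta,C_0>0$, and
\[
m\ge1,\qquad0<\lambda<\frac{m}{2\ell m+4},\qquad\frac1{5\ell}\le\alpha<\frac1\ell,\qquad0<\delta<1 .
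\]
Define
\[
\delta_*:=1-\frac{1-\ell\alpha}{m}\,\frac{2\lambda}{1-2\ell\lambda}.
\]
There are $h_0,c,C>0$ such that, for $h<h_0$ and for every odd solution of \eqref{KG} with datum \eqref{datum}, there is a time $T_m$ with
\begin{equation}\label{time}
h^{-2\ell\alpha}\le T_m\le C\,h^{-2\ell\alpha-2(2\ell+1/m)\lambda(1-\ell\alpha)}
\end{equation}
at which
\begin{equation}\label{cascade}
\sum_{\kappa\in h\Z^d_N:\,|\kappa|\le h^\delta}|\kappa|^{2m}\cE_\kappa(T_m)\ge
\begin{cases}
c\,h^{2\alpha-2(1-\ell\alpha)\frac{2\lambda}{1-2\ell\lambda}+2m}&\text{if }\delta\le\delta_*,\\[2pt]
c\,h^{2\alpha+2m\delta}&\text{if }\delta>\delta_* .
\end{cases}
\end{equation}
Conversely, at every time $t$,
\begin{equation}\label{upper}
\sum_{\kappa\in h\Z^d_N:\,|\kappa|\le h^\delta}|\kappa|^{2m}\cE_\kappa(t)\le C\,h^{2\alpha+2m\delta}.
\end{equation}
\end{theorem}

\begin{proof}
The bound on $\lambda$ gives $\frac{\lambda}{m(1-2\ell\lambda)}<\frac14$ and $1-2\ell\lambda>\frac{4}{2\ell m+4}>\frac1{2\ell m+1}$. Using also $\ell\alpha\ge\frac15$, we get
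\begin{equation}\label{strict}
0<1-\delta_*<\frac{1-\ell\alpha}2\le2\ell\alpha,\qquad1-\delta_*<2\Big(2\ell+\frac1m\Big)\lambda(1-\ell\alpha).
\end{equation}
Thus $\theta:=1-\max(\delta,\delta_*)$ satisfies \eqref{theta}, and the time $T_m:=T$ of Theorem \ref{ShellThm} satisfies \eqref{time} for small $h$. The shell in that theorem is contained in $\{|\kappa|\le h^\delta\}$, so the sum in \eqref{cascade} is at least
\[
c\,h^{2\alpha+2m(1-\theta)}=c\,h^{2\alpha+2m\max(\delta,\delta_*)}.
\]
By the definition of $\delta_*$, this is \eqref{cascade}. The bound \eqref{upper} follows from \eqref{total}.
\end{proof}

\begin{remark}[ranges of the parameters]
Theorem 6.1 of \cite{Pa} consists of the upper bound in \eqref{time} and the first inequality in \eqref{cascade}. It is stated for $d\le3$, large $m$, $\alpha$ in a subinterval of $(\frac1{2\ell},\frac{63}{64\ell})$, and $\lambda$ in some interval $(\lambda_0,\lambda_1)$. The endpoint $\lambda_1$ chosen in the proof there is $\frac1{2\ell}\big(1-\frac{d\ell+5}{2\ell m}\big)+O(m^{-2})$. For large $m$ this is smaller than our endpoint $\frac{m}{2\ell m+4}=\frac1{2\ell}\big(1-\frac{4}{2\ell m}\big)+O(m^{-2})$. All these values of $d,m,\alpha,\lambda$ are therefore covered. When $\delta<\delta_*$, the constant $c$ in \eqref{cascade} may even be prescribed arbitrarily, at the cost of reducing $h_0$: by \eqref{strict}, the proof works with $\theta$ slightly larger than $1-\delta_*$, and this gains a power of $h$.
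\end{remark}

\begin{remark}[the cut-off]\label{DeltaRem}
In Theorem 6.1 of \cite{Pa} the exponent $\delta$ ranges over an interval $(\delta_0,1)$, and $c$ is introduced after $h$. If $c$ is allowed to depend on $h$, that statement follows from \eqref{cascade} for every $\delta\in(0,1)$. According to Remark 6.2 of \cite{Pa}, however, $c$ is meant to be independent of $h$. The asserted lower bound is then a constant times $h^{2\alpha+2m\delta_*}$, and \eqref{upper} shows that it fails for $\delta>\delta_*$ and small $h$. Theorem \ref{MainThm} thus proves the uniform inequality for exactly those $\delta\in(0,1)$ for which it is true, and gives the correct order of magnitude for the others. To have $\delta$ close to $1$ in the first line of \eqref{cascade}, one has to choose $\lambda$ after $\delta$; this is always possible, since $\delta_*\to1$ as $\lambda\to0$.
\end{remark}

\end{document}
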